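\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newcommand{\oBox}{\overline{\Box}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Extremal metrics for the $Q^\prime$-curvature]{A short construction of extremal metrics for the $Q^\prime$-curvature in three dimensions}
\author{Claude}
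\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Case, Hsiao and Yang that the $II$-functional has a smooth minimizer on a compact embeddable pseudo-Einstein three-manifold whose $P^\prime$-operator is nonnegative with trivial kernel and whose total $Q^\prime$-curvature is less than $16\pi^2$. The necessary Moser--Trudinger inequality comes from the fundamental theorem of calculus in Darboux coordinates, and smoothness comes from one commutator identity and the classical estimates for the Kohn Laplacian. Neither the square root of $P^\prime$ nor its Green's function is needed.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

On a compact Riemannian four-manifold, metrics of constant $Q$-curvature are the critical points of a functional built from the Paneitz operator and an exponential term. Chang and Yang~\cite{ChangYang1995} minimized this functional when the Paneitz operator is nonnegative with trivial kernel and the total $Q$-curvature is smaller than that of the sphere. The threshold is set by the constant in a Moser--Trudinger inequality.

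In CR geometry the corresponding objects are the $P^\prime$-operator and the $Q^\prime$-curvature. They were found on the spheres by Branson, Fontana and Morpurgo~\cite{BFM2013}, and were defined on pseudo-Einstein manifolds by Case and Yang~\cite{CaseYang2013} in dimension three and by Hirachi~\cite{Hirachi2014} in all dimensions. The operator $P^\prime$ acts on the space $\mP$ of smooth CR pluriharmonic functions, and both $P^\prime$ and $Q^\prime$ are regarded as taking values in $C^\infty(M)/\mP^\perp$. In dimension three, the functional $II\colon\mP\to\bR$ is
\begin{equation}
\label{eqn:ii}
II[u] = \int_M u\,P^\prime u + 2\int_M Q^\prime u - \left(\int_M Q^\prime\right)\log\left(\frac{1}{\Vol(M)}\int_M e^{2u}\right),
\end{equation}
where integrals are taken with respect to $\theta\wedge d\theta$. The purpose of this note is to give a simple proof of the following theorem of Case, Hsiao and Yang~\cite{CHYnote,CHY}.

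\begin{thm}
\label{thm:main}
Let $(M^3,T^{1,0},\theta)$ be a compact embeddable pseudo-Einstein manifold with $P^\prime\geq0$, $\ker P^\prime=\bR$ and
\[ \int_M Q^\prime\,\theta\wedge d\theta<16\pi^2 . \]
Then $II$ attains its infimum at some $w\in\mP$, and the $Q^\prime$-curvature of $\htheta=e^w\theta$ is constant.
\end{thm}

As in~\cite{CHYnote}, the statement is read modulo $\mP^\perp$. Thus the hypotheses on $P^\prime$ say that $\int u\,P^\prime u\geq0$ for all $u\in\mP$, and that $P^\prime u\in\mP^\perp$ only when $u$ is constant. The conclusion says that $\hQ^\prime$ differs from a constant by a function orthogonal to $\mP$ with respect to $\htheta\wedge d\htheta$.

The original proof studies $\tau P^\prime$, where $\tau$ is the orthogonal projection onto $\mP$. Using the description of the Szeg\H{o} kernel by Boutet de Monvel and Sj\"ostrand~\cite{BoutetSjostrand1976} and Hsiao's analysis of $\tau$~\cite{Hsiao2015}, it realizes $\tau P^\prime$ as an elliptic Toeplitz operator and constructs a parametrix for its resolvent. It then derives the asymptotics of the Green's function of $(\tau P^\prime)^{1/2}$ and applies the Adams-type theorem of Fontana and Morpurgo~\cite{FontanaMorpurgo2011}. The resulting Moser--Trudinger inequality is also an input to the later flow approach of Maalaoui and Martino~\cite{MaalaouiMartino}; see~\cite{Maalaoui} for a probabilistic approach to prescribing the $Q^\prime$-curvature. We replace this chain of results by a direct proof of the following inequality, which requires neither embeddability nor positivity.

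\begin{thm}
\label{thm:mt}
Let $(M^3,T^{1,0},\theta)$ be a compact pseudo-Einstein manifold and let $\gamma>\frac{1}{16\pi^2}$. There is a constant $C$ such that, for all $u\in\mP$,
\begin{equation}
\label{eqn:mt}
\log\int_M e^{2u} \leq \gamma\int_M u\,P^\prime u + C\int_M u^2 + C .
\end{equation}
\end{thm}

The idea is easiest to see on the Heisenberg group. Let $V$ and $\Omega$ be the generators of the dilations and the rotations, suitably normalized. If $f=u+iv$ is a CR function, then
\[ (V+i\Omega)f = \bigl(t+\tfrac{i}{2}\lv z\rv^2\bigr)\partial_t f . \]
The real part of the left-hand side is $Vu-\Omega v$. Integrating $Vu$ along the dilation orbits recovers $u(0)$, while $\Omega v$ has mean zero on each rotation orbit. This bounds $u(0)$ by an explicit potential of $\partial_tf$, and that potential gives the constant $16\pi^2$. On a general manifold the same computation works in Darboux coordinates, with an error of lower order.

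Theorem~\ref{thm:mt} does not include the endpoint $\gamma=\frac{1}{16\pi^2}$, which is reached in~\cite{CHY} under the positivity hypotheses, and we do not recover the Green's function asymptotics proved there. Theorem~\ref{thm:main} needs neither. Apart from the basic formulas of pseudohermitian geometry, we quote only the standard properties of the Folland--Stein spaces and the classical regularity theorem for the Kohn Laplacian (Theorem~\ref{thm:kohn}). The latter is used only to show that weak solutions are smooth.

Several of our devices are borrowed. Averaging over the rotations of the Heisenberg group to reach a problem in the variable $t+\frac{i}{2}\lv z\rv^2$ goes back to Lewy~\cite{Lewy1957}. Cohn and Lu~\cite{CohnLu2001} obtained the sharp first-order Moser--Trudinger inequality on that group from an explicit representation formula. We split the potential as Hedberg does~\cite{Hedberg1972}, and we remove the $L^2$-term in~\eqref{eqn:mt} by the familiar separation of finitely many modes (cf.\ \cite{DjadliMalchiodi2008}). The fact that commutators with the Reeb field have lower order than expected is used by Takeuchi~\cite{Takeuchi2024} to study the CR Paneitz operator. The final minimization follows~\cite{ChangYang1995,CHY}.

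Section~\ref{sec:bg} collects the background. We prove Theorem~\ref{thm:mt} in Section~\ref{sec:mt}, regularity in Section~\ref{sec:regularity}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Pseudohermitian background}
\label{sec:bg}

Throughout, $(M^3,T^{1,0},\theta)$ is a compact strictly pseudoconvex pseudo-Einstein manifold without boundary, $T$ is its Reeb field, and $\lV\cdot\rV$ is the $L^2$-norm. Vector fields in $\ker\theta$ are called horizontal. We use local frames $Z_1$ of $T^{1,0}$ with $d\theta(Z_1,Z_{\bar1})=i$ and denote Tanaka--Webster covariant derivatives by subscripts. The Kohn Laplacian $\Box_bu=-u_{\bar11}$ and its conjugate $\oBox_bu=-u_{1\bar1}$ are formally self-adjoint, and
\begin{equation}
\label{eqn:box}
\Box_b+\oBox_b=\Delta_b, \qquad \Box_b-\oBox_b=iT .
\end{equation}
For real $u$ we write $\lv\nabla_bu\rv^2=2\lv u_1\rv^2$, so that $\lV\nabla_bu\rV^2=\int u\,\Delta_bu$.

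A smooth real function $u$ belongs to $\mP$ if it is locally the real part of a CR function. By Lee~\cite[Proposition~3.4]{Lee1988}, this holds if and only if
\begin{equation}
\label{eqn:lee}
u_{1\bar1\bar1}=iA_{\bar1\bar1}u_1 ,
\end{equation}
where $A_{11}$ is the torsion. Taking the divergence of~\eqref{eqn:lee} gives
\begin{equation}
\label{eqn:D}
\Box_b\oBox_bu=Du, \qquad\text{where } Du:=i(A_{\bar1\bar1}u_1)_1 .
\end{equation}

With $R$ the scalar curvature, the $P^\prime$-operator of a pseudo-Einstein contact form is~\cite{CaseYang2013}
\begin{equation}
\label{eqn:pprime}
P^\prime u=4\Delta_b^2u-8\Imag(A_{11}u_{\bar1})_{\bar1}-4\Real(Ru_1)_{\bar1}.
\end{equation}
Hence $\int v\,P^\prime u$ equals the symmetric form
\begin{equation}
\label{eqn:energy}
\mE(u,v):=\int_M\Bigl(4\Delta_bu\,\Delta_bv+8\Imag(A_{11}u_{\bar1}v_{\bar1})+4R\Real(u_1v_{\bar1})\Bigr),
\end{equation}
and we put $\mE(u):=\mE(u,u)$. All we need to know about $Q^\prime$ is that it is a smooth real function and that, for $w\in\mP$ and $\htheta=e^w\theta$,
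\begin{equation}
\label{eqn:qprime}
e^{2w}\hQ^\prime=Q^\prime+P^\prime w \mod \mP^\perp ;
\end{equation}
see~\cite{CaseYang2013}.

For an integer $k\geq0$, the Folland--Stein space $W^k$ consists of the functions whose horizontal derivatives of order at most $k$ lie in $L^2$, and $W^{-k}$ is its dual. A differential operator has \emph{weight} $m$ if it is locally a sum of products of at most $m$ horizontal vector fields, with smooth coefficients. Such an operator maps $W^k$ to $W^{k-m}$ for all $k\in\bZ$. We use the following standard facts~\cite{FollandStein1974,JerisonLee1987,Ponge2008}.
\begin{itemize}
\item If $u$ is a distribution and $\Delta_bu\in W^k$, then $u\in W^{k+2}$. Moreover, $\lV u\rV_{W^2}\leq C(\lV\Delta_bu\rV+\lV u\rV)$.
\item $W^2$ embeds compactly in $L^p$ for all $p<\infty$, $W^4\subset C^0$, and $\bigcap_kW^k=C^\infty$.
\end{itemize}
Let $\mH$ be the closure of $\mP$ in $W^2$. The form $\mE$ is continuous on $\mH$, and elements of $\mH$ satisfy~\eqref{eqn:lee} and~\eqref{eqn:D} as distributions. In particular, $\mH\cap C^\infty=\mP$.

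Embeddability enters only through the next result.

\begin{thm}[Kohn; Beals--Greiner]
\label{thm:kohn}
Suppose that $M$ is embeddable. The orthogonal projection $S$ onto $\ker\Box_b$ and the partial inverse $N$ of $\Box_b$ extend to distributions, where they satisfy
\[ N\Box_b+S=I, \qquad S\Box_b=0 . \]
For every $k\in\bZ$, the maps $S\colon W^k\to W^k$ and $N\colon W^{k-2}\to W^k$ are bounded.
\end{thm}

Indeed, $\Box_b$ has closed range by~\cite{Kohn1986}, so $S$ and $N$ are Heisenberg pseudodifferential operators of orders $0$ and $-2$ by~\cite[Theorem~25.20]{BealsGreiner1988}; see also~\cite[Theorem~2.2]{HsiaoYung2015}. The mapping properties of such operators are given in~\cite[Proposition~5.5.8]{Ponge2008}.

We close this section by identifying the leading part of $\mE$.

\begin{lem}
\label{lem:garding}
For each $\varepsilon>0$ there is a constant $C$ such that, for all $u\in\mH$,
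\[ \lV\nabla_bu\rV^2\leq\varepsilon\lV\Box_bu\rV^2+C\lV u\rV^2, \qquad (8-\varepsilon)\lV\Box_bu\rV^2\leq\mE(u)+C\lV u\rV^2 . \]
In particular, $\lV u\rV_{W^2}^2\leq C_1\mE(u)+C_2\lV u\rV^2$ for some constants $C_1,C_2>0$.
\end{lem}

\begin{proof}
By density we may take $u\in\mP$. Since $u$ is real, $\lv\Delta_bu\rv\leq2\lv\Box_bu\rv$. Thus $\lV\nabla_bu\rV^2\leq2\lV u\rV\,\lV\Box_bu\rV$, which gives the first estimate. By~\eqref{eqn:box}, \eqref{eqn:D} and integration by parts,
\[ \lV\Delta_bu\rV^2=2\lV\Box_bu\rV^2+2\Real\int_Mu\,Du=2\lV\Box_bu\rV^2+O\bigl(\lV\nabla_bu\rV^2\bigr). \]
Hence $\mE(u)=8\lV\Box_bu\rV^2+O(\lV\nabla_bu\rV^2)$, and the second estimate follows from the first. The last assertion follows from the $W^2$-estimate for $\Delta_b$.
\end{proof}

\section{A Moser--Trudinger inequality for the $P^\prime$-operator}
\label{sec:mt}

Let $\bH=\bC\times\bR$ be the Heisenberg group, with points $\xi=(z,t)$, $z=x+iy$, and with product and contact form
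\[ (z,t)\cdot(z^\prime,t^\prime)=\bigl(z+z^\prime,t+t^\prime+\Imag(z\bar z^\prime)\bigr), \qquad \theta_0=dt+x\,dy-y\,dx . \]
The form $\theta_0$ is preserved by left translations and by the maps $B\xi:=(Bz,t)$ with $B\in\mathrm{SL}(2,\bR)$. The measure $d\xi:=\theta_0\wedge d\theta_0=2\,dx\,dy\,dt$ is also preserved by right translations. Define polar coordinates by
\[ t+\tfrac{i}{2}\lv z\rv^2=\varrho e^{i\alpha}, \qquad z=\lv z\rv e^{i\psi}, \qquad 0<\alpha<\pi,\quad 0\leq\psi<2\pi . \]
Then $d\xi=2\varrho\,d\varrho\,d\alpha\,d\psi$, and so
\begin{equation}
\label{eqn:polar}
\int_{\{a<\varrho<b\}}g(\varrho)\,d\xi=4\pi^2\int_a^bg(s)\,s\,ds .
\end{equation}
The vector fields
\[ V:=\varrho\,\partial_\varrho=\tfrac12(x\partial_x+y\partial_y)+t\partial_t, \qquad \Omega:=\tfrac12\partial_\psi=\tfrac12(x\partial_y-y\partial_x) \]
satisfy
\begin{equation}
\label{eqn:key}
V+i\Omega=\bar z\partial_{\bar z}+t\partial_t=\bar z\bar L+\bigl(t+\tfrac{i}{2}\lv z\rv^2\bigr)\partial_t,
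\end{equation}
where $\bar L:=\partial_{\bar z}-\frac{i}{2}z\partial_t$ lies in the kernel of $\theta_0$.

By Darboux's theorem, $M$ is covered by finitely many compact sets $K$, each contained in an open set $U$ which is identified with a Euclidean ball in $\bH$ in such a way that $\theta=\theta_0$. Fix one such pair $K\subset U$, and fix a frame $Z_1$ on $U$. Write $Z_{\bar1}=\frac12(X+iY)$ with $X,Y$ real, so that $d\theta(X,Y)=2$. For $p\in U$, let $B_p$ be the matrix whose columns are the $(x,y)$-components of $X_p$ and $Y_p$. Since $d\theta=2\,dx\wedge dy$, we have $B_p\in\mathrm{SL}(2,\bR)$. The maps
\[ \Phi_p(\xi):=p\cdot B_p\xi \]
depend smoothly on $p$ and preserve $\theta_0$. Moreover, $\Phi_p(0)=p$, and the differential of $\Phi_p$ at the origin takes $\bar L$ to $Z_{\bar1}$. Fix $r\in(0,1)$ such that $\Phi_p(\{\varrho\leq r\})\subset U$ for all $p\in K$.

\begin{lem}
\label{lem:pointwise}
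There is a constant $C_0>0$ such that, for all $u\in\mP$ and all $p\in K$,
\begin{equation}
\label{eqn:pointwise}
4\pi^2\lv u(p)\rv\leq\int_{\{\varrho<r\}}\frac{F(\Phi_p(\xi))}{\varrho(\xi)}\,d\xi, \qquad F:=2\lv\Box_bu\rv+C_0\bigl(\lv\nabla_bu\rv+\lv u\rv\bigr).
\end{equation}
\end{lem}

\begin{proof}
Real CR functions are locally constant, so the local conjugates of $u$ are unique up to constants. As $U$ is simply connected, there is a CR function $f=u+iv$ on $U$. Since $2u=f+\bar f$, we have $f_1=2u_1$ and, by~\eqref{eqn:box}, $2\oBox_bu=\oBox_bf=-iTf$. In particular, $\lv Tf\rv=2\lv\Box_bu\rv$.

Use $\Phi_p$ as a coordinate chart on $\{\varrho\leq r\}$. Because $\Phi_p^\ast\theta=\theta_0$, we have $T=\partial_t$ and $\bar L=aZ_{\bar1}+bZ_1$. The coefficient $b$ is smooth in $(p,\xi)$ and vanishes at $\xi=0$. Hence $\lv zb\rv\leq C\lv z\rv(\lv z\rv+\lv t\rv)\leq C\varrho$, uniformly for $p\in K$. Apply~\eqref{eqn:key} to $f$, note that $\bar Lf=2bu_1$, and take real parts. This gives
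\begin{equation}
\label{eqn:radial}
\lv Vu-\Omega v\rv\leq\varrho\bigl(2\lv\Box_bu\rv+C\lv\nabla_bu\rv\bigr).
\end{equation}

Fix a smooth function $\chi=\chi(\varrho)$ with $0\leq\chi\leq1$ which equals $1$ near $\varrho=0$ and is supported in $\{\varrho<r\}$. Integrating first in $\varrho$ and first in $\psi$, respectively, yields
\[ \int\frac{V(\chi u)}{\varrho^2}\,d\xi=-4\pi^2u(p), \qquad \int\frac{\chi\,\Omega v}{\varrho^2}\,d\xi=0 . \]
Both integrals converge absolutely, since $V(\chi u)$ and $\Omega v$ are $O(\varrho^{1/2})$. Subtracting,
\[ -4\pi^2u(p)=\int\left(\chi\,\frac{Vu-\Omega v}{\varrho^2}+\frac{\chi^\prime u}{\varrho}\right)d\xi , \]
and~\eqref{eqn:pointwise} follows from~\eqref{eqn:radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mt}]
Choose one constant $C_0$ for all of the sets $K$, so that $F$ is defined on $M$. We may assume that $u\not\equiv0$, so that $\lV F\rV>0$. Given $s\geq0$, put $\delta=e^{-4\pi^2s^2}$ and split the integral in~\eqref{eqn:pointwise} at $\varrho=\delta$.

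Since $\Phi_p$ preserves volume, the Cauchy--Schwarz inequality and~\eqref{eqn:polar} show that the part where $\varrho\geq\delta$ is at most
\[ \bigl(4\pi^2\log(1/\delta)\bigr)^{1/2}\lV F\rV=4\pi^2s\lV F\rV . \]
For the other part, extend $F\rv_U$ by zero to $\bH$ and substitute $\eta=B_p\xi$. As $\varrho(B_p\xi)$ and $\varrho(\xi)$ are comparable, uniformly for $p\in K$, this part is at most
\[ I(p):=C\int_{\{\varrho(\eta)<C\delta\}}\frac{F(p\cdot\eta)}{\varrho(\eta)}\,d\eta . \]
Minkowski's inequality, the right invariance of the measure and~\eqref{eqn:polar} give $\lV I\rV_{L^2(K)}\leq C\delta\lV F\rV$. By Chebyshev's inequality, $I\leq4\pi^2\lV F\rV$ outside a subset of $K$ of volume at most $C\delta^2$. Summing over the sets $K$, we obtain
\[ \Vol\bigl\{\lv u\rv>(s+1)\lV F\rV\bigr\}\leq Ce^{-8\pi^2s^2} \qquad\text{for all } s\geq0, \]
with $C$ independent of $u$ and $s$. Therefore $\int_M\exp(\beta u^2/\lV F\rV^2)\leq C_\beta$ whenever $0<\beta<8\pi^2$. Since $2u\leq\beta u^2/\lV F\rV^2+\lV F\rV^2/\beta$, it follows that
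\[ \log\int_Me^{2u}\leq\frac{1}{\beta}\lV F\rV^2+\log C_\beta . \]
Finally, Lemma~\ref{lem:garding} shows that for every $\varepsilon\in(0,1)$,
\[ \lV F\rV^2\leq(4+\varepsilon)\lV\Box_bu\rV^2+C\lV u\rV^2\leq\frac{4+\varepsilon}{8-\varepsilon}\,\mE(u)+C^\prime\lV u\rV^2 . \]
Take $\beta=\frac{4+\varepsilon}{(8-\varepsilon)\gamma}$. As $\gamma>\frac{1}{16\pi^2}$, we have $\beta<8\pi^2$ when $\varepsilon$ is small.
\end{proof}

By Fatou's lemma, \eqref{eqn:mt} holds for all $u\in\mH$, with $\mE(u)$ in place of $\int u\,P^\prime u$. Applying it to $2u$ shows that
\begin{equation}
\label{eqn:exp}
u\mapsto e^{2u}\text{ takes bounded subsets of $\mH$ to bounded subsets of $L^2$.}
\end{equation}

\section{Regularity of weak solutions}
\label{sec:regularity}

Modulo terms of lower weight, $P^\prime w$ is a multiple of the real part of $\oBox_b^2w$. The equation for $w$ controls the Szeg\H{o} projection of $\oBox_b^2w$, and pluriharmonicity controls the rest.

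\begin{prop}
\label{prop:regularity}
Suppose that $M$ is embeddable. Let $q$ be a smooth real function, let $\lambda\in\bR$, and let $w\in\mH$ satisfy
\[ \mE(w,\phi)+\int_Mq\phi=\lambda\int_Me^{2w}\phi \qquad\text{for all }\phi\in\mP . \]
Then $w\in\mP$.
\end{prop}

\begin{proof}
It suffices to show that if $w\in W^{k+2}$ for an even integer $k\geq0$, then $w\in W^{k+4}$. We write $\equiv$ for equality of distributions modulo $W^k$.

First, $e^{2w}\equiv0$. For $k=0$ this is~\eqref{eqn:exp}. For $k\geq2$ it follows from the chain rule and H\"older's inequality, since $w$ is bounded and its horizontal derivatives of order at most $k$ lie in $W^2$, hence in every $L^p$ with $p<\infty$.

Set $g:=\oBox_b^2w$. The operator $D$ has weight two, so~\eqref{eqn:D} and its conjugate give $\Box_b\oBox_bw\equiv\oBox_b\Box_bw\equiv0$. By~\eqref{eqn:pprime},
\begin{equation}
\label{eqn:split}
\tfrac14P^\prime w\equiv\Delta_b^2w\equiv g+\bar g, \qquad \bar g=\Box_b^2w .
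\end{equation}
The distribution $G:=P^\prime w+q-\lambda e^{2w}$ annihilates $\mP$. If $\zeta$ is smooth, then $S\zeta$ is a smooth CR function, and its real and imaginary parts lie in $\mP$. Hence $(SG,\zeta)=(G,S\zeta)=0$; that is, $SG=0$. Since $S$ preserves $W^k$ and $S\bar g=S\Box_b^2w=0$, we conclude from~\eqref{eqn:split} that $Sg\equiv0$.

Next, \eqref{eqn:box} and~\eqref{eqn:D} give
\[ \Box_bg=\oBox_b\Box_b\oBox_bw+[\Box_b,\oBox_b]\oBox_bw=\oBox_bDw+i[T,\oBox_b]\oBox_bw . \]
If $X$ is horizontal, then so is $[T,X]$, because $\theta([T,X])=-d\theta(T,X)=0$. Thus $[T,\oBox_b]$ has weight two, and the right-hand side is an operator of weight four applied to $w$. Therefore $\Box_bg\in W^{k-2}$, and Theorem~\ref{thm:kohn} yields
\[ g=N\Box_bg+Sg\in W^k . \]
By~\eqref{eqn:split}, $\Delta_b^2w\in W^k$, and so $w\in W^{k+4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

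Assume the hypotheses of Theorem~\ref{thm:main}, and let $\mH_0\subset\mH$ be the subspace of functions with mean zero. Note that $\mE\geq0$ on $\mH$ by continuity, and that $\mP\cap\mH_0$ is dense in $\mH_0$.

\subsection*{Step 1: $\mE^{1/2}$ is equivalent to the $W^2$-norm on $\mH_0$}
By Lemma~\ref{lem:garding}, it is enough to show that $\lV u\rV^2\leq C\mE(u)$ on $\mH_0$. If this fails, there are $u_j\in\mH_0$ with $\lV u_j\rV=1$ and $\mE(u_j)\to0$. They are bounded in $W^2$, so a subsequence converges weakly in $W^2$ and strongly in $L^2$ to some $u\in\mH_0$ with $\lV u\rV=1$. The Cauchy--Schwarz inequality for $\mE$ gives $\mE(u,\phi)=\lim\mE(u_j,\phi)=0$ for all $\phi\in\mP$. Proposition~\ref{prop:regularity}, with $q=0$ and $\lambda=0$, shows that $u\in\mP$. Thus $u\in\ker P^\prime=\bR$, which is impossible because $u$ has mean zero and $\lV u\rV=1$.

\subsection*{Step 2: Removing the $L^2$-term}
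We claim that for every $\gamma>\frac{1}{16\pi^2}$ there is a constant $C$ such that
\begin{equation}
\label{eqn:onofri}
\log\int_Me^{2u}\leq\gamma\,\mE(u)+C \qquad\text{for all } u\in\mH_0 .
\end{equation}
Choose $\varepsilon>0$ with $\gamma-2\varepsilon>\frac{1}{16\pi^2}$, and let $C^\prime$ be the constant in~\eqref{eqn:mt} for the coefficient $\gamma-2\varepsilon$. By Step~1 and the Gram--Schmidt process, the Hilbert space $(\mH_0,\mE)$ has an orthonormal basis of smooth functions. Let $\Pi_m$ be the orthogonal projection onto the span of the first $m$ of them. Since the inclusion $\mH_0\to L^2$ is compact, we may fix $m$ so that
\[ C^\prime\lV u-\Pi_mu\rV^2\leq\varepsilon\,\mE(u) \qquad\text{for all } u\in\mH_0 . \]
We also have $\mE(u-\Pi_mu)\leq\mE(u)$ and $\sup\lv\Pi_mu\rv\leq C\mE(u)^{1/2}$. Applying~\eqref{eqn:mt} to $u-\Pi_mu$ therefore gives
\[ \log\int_Me^{2u}\leq2C\mE(u)^{1/2}+(\gamma-\varepsilon)\mE(u)+C^\prime , \]
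which implies~\eqref{eqn:onofri}.

\subsection*{Step 3: Minimization}
Extend $II$ to $\mH$ by replacing $\int u\,P^\prime u$ with $\mE(u)$. It is unchanged when a constant is added to $u$, so it suffices to minimize over $\mH_0$. Put $\kappa=\int Q^\prime$ and $\kappa^+=\max\{\kappa,0\}$. Since $\kappa<16\pi^2$, there is a $\gamma>\frac{1}{16\pi^2}$ with $\gamma\kappa^+<1$. On $\mH_0$ the logarithm in~\eqref{eqn:ii} is nonnegative by Jensen's inequality. Hence Step~1 and~\eqref{eqn:onofri} give
\[ II[u]\geq(1-\gamma\kappa^+)\mE(u)-C\mE(u)^{1/2}-C \qquad\text{for all } u\in\mH_0 . \]
Thus $II$ is bounded below and any minimizing sequence $u_j\in\mH_0$ is bounded in $W^2$. After passing to a subsequence, $u_j$ converges weakly in $W^2$ and strongly in $L^2$ to some $w\in\mH_0$. Then $\mE(w)\leq\liminf\mE(u_j)$ and $\int Q^\prime u_j\to\int Q^\prime w$, while by~\eqref{eqn:exp},
\[ \int_M\bigl\lv e^{2u_j}-e^{2w}\bigr\rv\leq\lV u_j-w\rV\,\bigl\lV e^{2u_j}+e^{2w}\bigr\rV\to0 . \]
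Therefore $w$ minimizes $II$ on $\mH$.

Let $\phi\in\mP$. Since $\phi$ is bounded, we may differentiate $II[w+s\phi]$ at $s=0$ to obtain
\[ \mE(w,\phi)+\int_MQ^\prime\phi=\lambda\int_Me^{2w}\phi, \qquad \lambda:=\kappa\left(\int_Me^{2w}\right)^{-1}. \]
By Proposition~\ref{prop:regularity}, $w\in\mP$, and so $w$ minimizes $II$ on $\mP$. Finally, $\htheta=e^w\theta$ has volume form $e^{2w}\theta\wedge d\theta$. The last display and~\eqref{eqn:qprime} give
\[ \int_M\bigl(\hQ^\prime-\lambda\bigr)\phi\;\htheta\wedge d\htheta=0 \qquad\text{for all }\phi\in\mP , \]
which says that $\hQ^\prime$ is constant. \qed

\end{document}
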